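# On the existence of homoclinic orbits for Euler–Lagrange flows with gyroscopic forces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Overview of the problem

Let $M$ be a closed connected manifold of positive dimension, $L:TM\to\mathbb R$ a smooth Tonelli Lagrangian and $\sigma$ a closed 2-form. The flow of the pair $(L,\sigma)$ is given locally by the Euler–Lagrange equation of $L+\theta$, where $d\theta=\sigma$. It preserves the energy $E=d_vL[v]-L$. The form $\sigma$ represents a magnetic or gyroscopic force. We study the following question.

> *Does a hyperbolic equilibrium of this flow have a homoclinic orbit?*

For a natural system and the maximum of its potential, the answer is yes by a theorem of Bolotin [Bol78]. Bolotin and Kozlov [BK80] allowed gyroscopic forces, provided that $\sigma=d\theta$ and that $L+\theta$ is positive away from the equilibrium, where it vanishes. On the Hamiltonian side, Séré [Sér95] found a homoclinic orbit when the energy level is a compact hypersurface of restricted contact type in $\mathbb R^{2n}$. Lisi [Lis08] extended this to displaceable levels of restricted contact type in exact symplectic manifolds.

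None of these criteria applies when $\sigma$ is not exact, as for a spinning top. Positivity also fails in the exact case as soon as the equilibrium lies below the Mañé critical value. We remove all such assumptions. The answer turns out to be negative in general, but positive for almost every strength of the potential. At a saddle-focus on a surface there are, for almost every strength, infinitely many homoclinic orbits.

### 1.2. Existence

Let $(p,0)$ be an equilibrium, with $L(p,0)=0$. Let $W:M\to[0,\infty)$ be a smooth function which vanishes only at $p$ and has non-degenerate Hessian there. Set
$$L_\kappa:=L+\kappa W,\qquad \kappa\in\mathbb R .$$
For every $\kappa$, the point $(p,0)$ is an equilibrium of $(L_\kappa,\sigma)$ with energy zero.

**Theorem A.** *There is $\kappa_0\in\mathbb R$ such that $(p,0)$ is hyperbolic if and only if $\kappa>\kappa_0$. For almost every $\kappa>\kappa_0$, the flow of $(L_\kappa,\sigma)$ has an orbit homoclinic to $(p,0)$.*

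There is no condition on the topology of $M$, on $\sigma$, or on the energy level. In particular, $p$ need not be a global maximum of the potential.

### 1.3. Multiplicity and sharpness

If $\dim M=2$, the equilibrium is a *saddle-focus* when its eigenvalues are $\pm\lambda\pm i\nu$ with $\lambda,\nu>0$. Devaney [Dev76] showed that a transverse homoclinic orbit to a saddle-focus produces horseshoes. Buffoni and Séré [BS96] replaced transversality by a global condition, for a class of systems in $\mathbb R^4$. The next theorem needs no non-degeneracy assumption. Isolated homoclinic orbits are defined in Section 5.1.

**Theorem B.** *Let $\dim M=2$. For almost every $\kappa$ such that $(p,0)$ is a saddle-focus, the flow of $(L_\kappa,\sigma)$ has infinitely many orbits homoclinic to $(p,0)$. Moreover, either one of them is not isolated, or the flow has positive topological entropy on the zero energy level.*

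In both theorems, "almost every" cannot be replaced by "every".

**Theorem C.** *On the round sphere, with $L=\frac12|v|^2$, there are:*

1. *polynomial $W$ and $\sigma=d\theta$, and a value of $\kappa$, for which $(p,0)$ is a saddle-focus without homoclinic orbits;*
2. *smooth $W$ and $\sigma$ for which this happens on a Cantor set of values of $\kappa$.*

### 1.4. Applications

**Gyroscopic systems.** Take $L=\frac12|v|^2+W$ and the form $c\sigma$, with $c\ne0$. Rescaling time turns this system into $(\frac12|v|^2+c^{-2}W,\pm\sigma)$. So a unique non-degenerate maximum of the potential has a homoclinic orbit for almost every field strength $c$ at which it is hyperbolic.

On a surface, let $w_1,w_2$ be the eigenvalues of $\operatorname{Hess}W(p)$ and let $\beta$ be the magnetic field at $p$. The characteristic equation is $(z^2-w_1)(z^2-w_2)+\beta^2z^2=0$. Hence
$$\text{hyperbolic}\iff|\beta|<\sqrt{w_1}+\sqrt{w_2},\qquad \text{saddle-focus}\iff|\sqrt{w_1}-\sqrt{w_2}|<|\beta|<\sqrt{w_1}+\sqrt{w_2}.\tag{1}$$

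**Magnetic solitons.** Let $W$ be an anisotropy energy on $S^2$ with a unique non-degenerate ground state. Travelling waves $u(x-ct)$ of the Landau–Lifshitz equation $u_t=u\times(u_{xx}-\nabla W(u))$ solve
$$\nabla_{u'}u'=\nabla W(u)+c\,u\times u'.$$
This is the previous system with $\beta=c$. Hence a solitary wave exists for almost every speed $|c|<\sqrt{w_1}+\sqrt{w_2}$. There are infinitely many for almost every speed in the second range of (1).

**Tops and rods.** Consider the Euler–Poisson equations with Hamiltonian
$$\tfrac12\langle \Pi,J^{-1}\Pi\rangle+f\gamma_3,\qquad J=\operatorname{diag}(J_1,J_2,J_3)>0,$$
on the leaf $|\gamma|=1$, $\langle\Pi,\gamma\rangle=c\neq0$. They describe an asymmetric heavy top whose centre of mass lies on a principal axis. They also describe the equilibria of an anisotropic Kirchhoff rod under tension $f$ and torque $c$.

Routh reduction [Nov82] gives a system on $S^2$ with a metric independent of $c$, a magnetic form $c\sigma$, and the potential $f\gamma_3+c^2/(2\langle J\gamma,\gamma\rangle)$. After rescaling time we are in the setting above, with $W=1-\gamma_3$ and $\kappa=f/c^2$. The equilibrium $\gamma=e_3$ is the straight rod, and its homoclinic orbits are the localized buckling modes.

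**Corollary.** *For arbitrary stiffnesses, a localized buckling mode exists for almost every load $\kappa$ at which the straight state is hyperbolic. Infinitely many exist for almost every load at which it is a saddle-focus.*

Such modes were studied perturbatively in [MH88], and [HCT98] gives numerical evidence for infinitely many. We do not know whether exceptional loads really occur for the rod.

### 1.5. The method

We obtain homoclinic orbits as limits of orbits from $p$ to $p$ with small positive energy. These are found by a minimax for the free-time action, in the way developed by Contreras [Con06], Asselle–Benedetti [AB16] and Asselle [Ass15], using Struwe's monotonicity argument [Str90]. Monotonicity was applied to homoclinic solutions of fourth order equations by Smets and van den Berg [SvdB02]. For homoclinic orbits to periodic orbits in families of hypersurfaces, see Bernard [Ber02].

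Here the travel time diverges, so we bound $\int W\,ds$ instead, uniformly as the energy tends to zero. We show that this bound survives along every monotone perturbation in a suitable class (Proposition 4.2). If the stable and unstable manifolds of a saddle-focus only touched, one such perturbation would separate them. This is how we obtain Theorem B without transversality.

## 2. Preliminaries

In Section 2.1 we show that hyperbolicity makes the Lagrangian locally positive. In Section 2.2 we prove that a bound on $\int W$ is enough to pass to a homoclinic limit.

### 2.1. The flow near the equilibrium

Take a chart $q$ centred at $p$, and a local primitive $\theta$ of $\sigma$ with $d_vL(p,0)+\theta_p=0$. The Hamiltonian $H_\kappa(q,\xi)$ of $L_\kappa+\theta$ has a critical point at the origin, with value zero. Its quadratic part is
$$h_\kappa=\tfrac12\langle B\xi,\xi\rangle+\langle Aq,\xi\rangle-\tfrac12\langle C_\kappa q,q\rangle,\qquad B>0,\qquad C_\kappa=C_0+\kappa\operatorname{Hess}W(p).$$
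If $S$ is symmetric, replacing $\theta$ by $\theta-d(\frac12\langle Sq,q\rangle)$ replaces $h_\kappa(q,\xi)$ by $h_\kappa(q,\xi+Sq)$.

**Lemma 2.1.** *The equilibrium is hyperbolic if and only if $\theta$ can be chosen with $C_\kappa>0$. This happens exactly for $\kappa$ in a half-line $(\kappa_0,\infty)$.*

*Proof.* Along the linearized flow,
$$\tfrac{d}{ds}\langle q,\xi\rangle=\langle B\xi,\xi\rangle+\langle C_\kappa q,q\rangle.\tag{2}$$
If $C_\kappa>0$, this excludes non-zero constant or periodic solutions, so the equilibrium is hyperbolic.

Conversely, assume hyperbolicity. The stable and unstable subspaces are Lagrangian, and $h_\kappa$ vanishes on them. Since $B>0$, they are transverse to $\{q=0\}$. So they are graphs of symmetric matrices $S^\pm$, and $\Delta=S^+-S^-$ is invertible. With $S=\frac12(S^++S^-)$ we get
$$h_\kappa(q,Sq)=-\tfrac18\langle B\Delta q,\Delta q\rangle<0\qquad\text{for }q\ne0 .$$

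The condition $C_\kappa>0$ is open, persists when $\kappa$ increases, and holds for large $\kappa$. For very negative $\kappa$ the form $h_\kappa$ is positive definite, so the equilibrium is elliptic. ∎

Fix $[a,b]\subset(\kappa_0,\infty)$ and choose $\theta$ with $C_a>0$. As usual, we modify $L$ outside a compact set containing the energy sublevel $\{E_b\le1\}$, so that it is quadratic at infinity and uniformly fibrewise convex. This does not affect the zero energy levels. We use a Riemannian metric which is Euclidean in the chart.

**Lemma 2.2.** *There are $\delta,\mu,\varepsilon_0>0$ such that, for all $\kappa\in[a,b]$:*

1. *$L_\kappa+\theta\ge\mu(|q|^2+|v|^2)$ for $|q|\le\delta$ and all $v$;*
2. *over $\{|q|\le2\delta\}$, the function $\langle q,\xi\rangle$ strictly increases along every non-constant orbit with energy in $[0,\varepsilon_0]$.*

*Proof.* The minimum of $L_\kappa+\theta$ over the fibre at $q$ is $-H_\kappa(q,0)$, which is at least a positive multiple of $|q|^2$. It is attained at a vector of size $O(|q|)$. Uniform convexity gives (1).

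The set $\{|q|\le2\delta,\ H_\kappa\le\varepsilon_0\}$ shrinks to the origin as $\delta,\varepsilon_0\to0$. On it, formula (2) holds for the nonlinear flow up to cubic terms. This gives (2). ∎

### 2.2. Limits of returning orbits

A function $K=W+k$ on $TM$ is *admissible* if $k$ is smooth, has compact support disjoint from the fibres over $\{|q|\le\delta\}$, and satisfies $|k|\le W/2$. Given $\kappa\in(a,b)$ and an admissible $K$, set
$$L^t:=L_\kappa+tK,\qquad t\in[0,h].$$
We always take $h\le1$ so small that $\kappa+2h\le b$ and that all the $L^t$ are Tonelli. Then
$$L_\kappa\le L^t\le L_{\kappa+2t},\qquad\text{and}\qquad L^t=L_{\kappa+t}\ \text{ over }\{|q|\le\delta\}.$$

A non-constant orbit is *returning* if it is homoclinic to $(p,0)$, or if it is defined on a compact interval and has both endpoints over $p$.

**Lemma 2.3.**

1. *An orbit $\gamma$ of $(L^t,\sigma)$ with energy zero and $\int_{\mathbb R}W(\gamma)<\infty$ tends to $(p,0)$ in both time directions.*
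2. *Let $\gamma_i$ be returning orbits of $(L^{t_i},\sigma)$ with energies $\varepsilon_i\ge0$. Suppose that $t_i\to t$, $\varepsilon_i\to0$ and $\int W(\gamma_i)\le R$. Then $(L^t,\sigma)$ has a homoclinic orbit with $\int W\le R$.*

*Proof.* (1) The speed is bounded, so $W(\gamma(s))\to0$, and hence $\gamma(s)\to p$. The zero energy level is compact and meets $T_pM$ only at $(p,0)$. Therefore $\dot\gamma(s)\to0$.

(2) The function $\langle q,\xi\rangle$ vanishes at both ends of $\gamma_i$. By Lemma 2.2(2), $\gamma_i$ must reach $\{|q|=\delta\}$. Shift time so that this happens at $s=0$. A subsequence converges locally uniformly to an orbit $\gamma$ with energy zero and $|\gamma(0)|=\delta$.

The orbit $\gamma$ never passes through $p$, since there it would be the equilibrium. So the intervals of definition of the $\gamma_i$ exhaust $\mathbb R$. Fatou's lemma gives $\int_{\mathbb R}W(\gamma)\le R$, and (1) applies. ∎

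## 3. The variational setting

We recall the free-time action in Section 3.1 and construct the minimax class in Section 3.2.

### 3.1. The free-time action functional

Let $\Lambda$ be the complete Hilbert manifold of $H^1$ loops $x:[0,1]\to M$ based at $p$. A pair $(x,T)$ with $T>0$ stands for the curve $\gamma(s)=x(s/T)$. We use the coordinate $\tau=\log T$ and the complete product metric on $\Lambda\times\mathbb R$.

The 1-form $\zeta\mapsto\int_0^1\sigma(\zeta,x')$ on $\Lambda$ is locally exact. So it has a primitive $\Phi$ on the universal cover of each component. Let $\mathcal M$ be the product of such a cover with $\mathbb R$. For a Lagrangian $F$ define
$$\mathbb A_F:\mathcal M\to\mathbb R,\qquad \mathbb A_F(x,T)=T\int_0^1F\Big(x,\frac{x'}T\Big)+\Phi(x).$$

For $F=L^t+\varepsilon$ we use the following known facts; see [AS09], [AB16] and [Ass15, Sections 3.1, 3.2 and 5.4], the last with both endpoint submanifolds equal to $\{p\}$.

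* **(F1)** $\mathbb A_F$ is of class $C^1$. Its critical points are the orbits of $(L^t,\sigma)$ from $p$ to $p$ with energy $\varepsilon$. If $E^t$ is the energy of $L^t$, then
$$\partial_\tau\mathbb A_F=T\int_0^1\big(\varepsilon-E^t(x,x'/T)\big).$$
* **(F2)** If $\|d\mathbb A_F(z_j)\|\to0$ and $\tau(z_j)$ is bounded, then the projections of the $z_j$ to $\Lambda\times\mathbb R$ have a convergent subsequence.

We also use the quantitative deformation lemma [Wil96, Lemma 2.3], whose proof works on any complete Hilbert manifold.

* **(F3)** Let $S\subset\mathcal M$, $c\in\mathbb R$ and $e,\rho>0$. Suppose that $\|d\mathbb A_F\|\ge8e/\rho$ at all points within distance $2\rho$ of $S$ where $|\mathbb A_F-c|\le2e$. Then there is a deformation of $\mathcal M$ which does not increase $\mathbb A_F$, fixes the points with $|\mathbb A_F-c|>2e$, and takes $S\cap\{\mathbb A_F\le c+e\}$ into $\{\mathbb A_F\le c-e\}$.

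Call a loop *short* if it lies in $\{|q|<\delta\}$. The loops in $\{|q|\le\delta\}$ form a convex set. Its preimage in $\mathcal M$ is therefore a disjoint union of *sheets*. On each sheet, $\mathbb A_F$ differs by a constant from the *local action*
$$\ell(x,T):=\int_0^T(F+\theta)(\gamma,\dot\gamma)\,ds .$$
By Lemma 2.2(1), $\ell\ge0$. If the loop reaches $\{|q|=\delta\}$, then
$$\ell\ \ge\ 2\mu\int|q|\,|\dot q|\,ds\ \ge\ \alpha:=\mu\delta^2.\tag{3}$$

### 3.2. The minimax class

In the component of contractible loops, fix a lift $o$ of the constant loop with $T=1$, and normalize $\Phi(o)=0$.

If $M$ is aspherical, then $\sigma$ has a primitive on the universal cover of $M$, and $\Phi$ is its integral along lifted loops. In this case the set of $\kappa\in[a,b]$ for which some contractible loop has negative $\mathbb A_{L_\kappa}$-action is empty or an initial segment. We discard the endpoint of this segment and cover the rest of $(a,b)$ by countably many subintervals. So we may assume that one of the following cases holds.

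In each case we define a compact connected space $Z$, a subset $Z_0\subset Z$ and a map $u_0:Z\to\mathcal M$.

**(I)** *$\pi_l(M)\neq0$ for some $l\ge2$.* Let $Z$ be the $(l-1)$-disc and $Z_0=\partial Z$. Let $u_0$ be a lift, with $T\equiv1$, of a representative of a non-zero element of $\pi_{l-1}(\Lambda)=\pi_l(M)$. If $l\ge3$, we arrange that $u_0(Z_0)=\{o\}$. If $l=2$, then $u_0$ joins $o$ to another lift $o'$. Reversing the loop in $\Lambda$ if necessary, we arrange that $\Phi(o')\le0$.

**(II)** *$M$ is aspherical and $\mathbb A_{L_b}(z_1)<0$ for some contractible loop $z_1$.* Let $Z=[0,1]$ and $Z_0=\{0,1\}$, and let $u_0$ join $o$ to $z_1$.

**(III)** *$M$ is aspherical and $\mathbb A_{L_a}\ge0$ on all contractible loops.* Since $M$ is closed, $\pi_1(M)\neq0$. Let $Z$ be a point and $Z_0=\emptyset$, and let $u_0$ be a non-contractible loop.

Let $\mathcal P$ be the class of maps homotopic to $u_0$ relative to $Z_0$, and put
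$$c(F):=\inf_{u\in\mathcal P}\ \max_Z\ \mathbb A_F\circ u .$$
This number is non-decreasing in $F$.

**Lemma 3.1.** *There is $\varepsilon_1>0$ such that the following holds for every $F=L^t+\varepsilon$ with $0<\varepsilon\le\varepsilon_1$.*

1. *If $u\in\mathcal P$ and $y\in u(Z)$ is short, then $\max\mathbb A_F\circ u\ge\mathbb A_F(y)+\alpha-\ell(y)$.*
2. *$c(F)$ is bounded from above and from below by constants independent of $F$.*
3. *In cases (I) and (II), $\mathbb A_F\le\alpha/2$ on $u_0(Z_0)$, and $c(F)\ge\alpha$.*

*Proof.* Choose $\varepsilon_1\le\min\{\varepsilon_0,\alpha/2\}$. In case (II) require also that $\mathbb A_{L_b+\varepsilon_1}(z_1)<0$. Then $\mathbb A_F\le\alpha/2$ on $u_0(Z_0)$.

In cases (I) and (II), the set $u(Z)$ contains $o$ but does not consist only of short loops in the sheet of $o$. In case (I) this holds because the homotopy class is non-trivial. In case (II) it holds because $\mathbb A_F\ge0$ on that sheet. Since $u(Z)$ is connected, it contains a loop in the sheet of $y$ which reaches $\{|q|=\delta\}$. Now (3) gives statement (1), and the choice $y=o$ gives $c(F)\ge\alpha$.

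In case (III) no loop in the class is short. Appending a fixed loop makes every loop in the class contractible, and changes its $\mathbb A_{L_a}$-action by a fixed amount. Hence $\mathbb A_F\ge\mathbb A_{L_a}$ is bounded from below on the class.

The upper bound in (2) comes from $u_0$. ∎

## 4. A Struwe-type monotonicity argument

We first produce orbits with positive energy, and then let the energy tend to zero. For $0<\eta\le\varepsilon_1/2$ define the non-decreasing function
$$f_\eta(t):=c\big(L^t+\eta(1+t)\big),\qquad t\in[0,h].$$

**Lemma 4.1.** *Suppose that $f_\eta$ is differentiable at $t\in(0,h)$, with derivative $D$. Then $(L^t,\sigma)$ has a returning orbit with energy $\eta(1+t)$ and $\int W\le2(D+3)$.*

*Proof.* Write $\mathbb A_t$ for the action of $L^t+\eta(1+t)$, and $c=f_\eta(t)$. Take $h_j\downarrow0$, and choose $u_j\in\mathcal P$ with
$$\max\mathbb A_{t+h_j}\circ u_j\le f_\eta(t+h_j)+h_j\le c+(D+2)h_j .$$
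Then $\max\mathbb A_t\circ u_j\le c+(D+2)h_j$ as well. Let
$$S_j:=u_j(Z)\cap\{\mathbb A_t\ge c-h_j\}.$$
Since $\mathbb A_{t+h_j}-\mathbb A_t=h_j\int(K+\eta)\,ds$ and $K\ge W/2$, we have
$$T\int_0^1\big(\tfrac12W(x)+\eta\big)\le D+3\qquad\text{on }S_j.\tag{4}$$

Apply (F3) with $S=S_j$, $e=(D+2)h_j$ and $\rho=\sqrt{h_j}$. If its hypothesis held for a large $j$, the deformation would fix $u_0(Z_0)$ by Lemma 3.1(3). It would then take $u_j$ to an element of $\mathcal P$ with maximum below $c$, which is impossible. Hence there are $z_j=(x_j,T_j)\in\mathcal M$ and $y_j\in S_j$ with
$$\mathbb A_t(z_j)\to c,\qquad\|d\mathbb A_t(z_j)\|\to0,\qquad\operatorname{dist}(z_j,y_j)\to0 .$$
The distance controls both $\tau$ and the uniform distance of loops. So $T_j$ is bounded, and $z_j$ satisfies (4) up to an error tending to zero.

Suppose that $T_j\to0$ along a subsequence. There are constants $e_0,e_1>0$ with $E^t\ge e_0|v|^2-e_1$. By (F1),
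$$\frac{e_0}{T_j}\|x_j'\|_{L^2}^2\le(2\eta+e_1)T_j+|\partial_\tau\mathbb A_t(z_j)|\longrightarrow0 .$$
Thus $x_j\to p$ uniformly. Since $L^t$ grows quadratically, $\ell(z_j)\to0$.

For large $j$, the loop $y_j$ is then short and lies in the same sheet as $z_j$. Therefore
$$\ell(y_j)=\ell(z_j)+\mathbb A_t(y_j)-\mathbb A_t(z_j)\longrightarrow0 .$$
Lemma 3.1(1) gives $\max\mathbb A_t\circ u_j\ge c+\alpha-o(1)$, a contradiction.

So $\tau(z_j)$ is bounded, and (F2) gives a critical point satisfying (4). It has positive energy, so it is not the equilibrium. ∎

Now define the non-decreasing function
$$m:(a,b)\to\mathbb R,\qquad m(\kappa):=\lim_{\varepsilon\downarrow0}c(L_\kappa+\varepsilon).$$
It is finite by Lemma 3.1(2), so it is differentiable almost everywhere.

**Proposition 4.2.** *Let $m$ be differentiable at $\kappa$, and put $R:=4m'(\kappa)+10$. For every admissible $K$ there are arbitrarily small $t>0$ such that $(L_\kappa+tK,\sigma)$ has a homoclinic orbit with $\int W\le R$.*

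*Proof.* Put $D_0=2m'(\kappa)+1$. For all small $h$ we have $m(\kappa+2h)-m(\kappa)\le D_0h$. Moreover,
$$f_\eta(h)-f_\eta(0)\le c(L_{\kappa+2h}+2\eta)-m(\kappa).$$
Take a sequence $\eta_j\downarrow0$. By monotonicity and Fatou's lemma,
$$\int_0^h\liminf_jf_{\eta_j}'(t)\,dt\ \le\ \liminf_j\big(f_{\eta_j}(h)-f_{\eta_j}(0)\big)\ \le\ D_0h .$$
Hence there is $t\in(0,h)$ at which all the $f_{\eta_j}$ are differentiable and $f_{\eta_j}'(t)\le D_0+1$ for infinitely many $j$.

Lemma 4.1 gives returning orbits of $(L^t,\sigma)$ with energies tending to zero and $\int W\le2(D_0+4)=R$. Lemma 2.3(2) gives the homoclinic orbit. ∎

*Proof of Theorem A.* The first assertion is Lemma 2.1. Let $m$ be differentiable at $\kappa$. Apply Proposition 4.2 with $K=W$, and let $t\to0$ using Lemma 2.3(2). This gives a homoclinic orbit of $(L_\kappa,\sigma)$ with $\int W\le R$. Finally, countably many of the intervals $(a,b)$ considered above cover $(\kappa_0,\infty)$ up to a countable set. ∎

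## 5. Saddle-foci on surfaces

In this section $\dim M=2$. We fix a value $\kappa$ at which $m$ is differentiable and $(p,0)$ is a saddle-focus, and we let $R$ be as in Proposition 4.2. Section 5.1 describes the passage near the equilibrium. Section 5.2 shows that a crossing of the invariant manifolds gives a horseshoe. Section 5.3 proves that a crossing exists if all homoclinic orbits are isolated.

### 5.1. The local and global maps

Let $H^t$ be the Hamiltonian of $L^t$. Near the equilibrium it does not depend on the choice of $K$. For small $t$, choose coordinates $(x,y)\in\mathbb R^2\times\mathbb R^2$ there, depending smoothly on $t$, with these properties:

* the local unstable and stable manifolds are $\{y=0\}$ and $\{x=0\}$;
* the linearized flow is $\dot x=A_tx$, $\dot y=-A_t^{\top}y$, where $A_t$ is multiplication by a complex number with positive real and imaginary parts;
* the quadratic part of $H^t$ is $\langle y,A_tx\rangle$.

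Since $H^t$ vanishes on both invariant manifolds, $H^t=\langle y,\hat A(x,y)x\rangle$ with $\hat A(0,0)=A_t$.

Fix a small box $U=\{|x|,|y|\le\varrho\}$ lying over $\{|q|<\delta\}$. In $U$, the time derivatives of $\log|x|$, $-\log|y|$ and $\arg x$ lie between two positive constants, wherever these functions are defined.

Put $I:=x\wedge y$. If $x$ and $y$ are non-zero and parallel, then $H^t\ne0$. So on $U\cap\{H^t=0\}$ the function $I$ vanishes exactly on the two local invariant manifolds. In particular, its sign is constant along orbit segments in this set.

In the level $\{H^t=0\}$ consider two cross-sections:

* $\Sigma^{\rm out}\subset\{|x|=\varrho\}$, near $\{y=0\}$, with coordinates $(\varphi,I)$, where $\varphi=\arg x$;
* $\Sigma^{\rm in}\subset\{|y|=\varrho\}$, near $\{x=0\}$, with coordinates $(\psi,I)$, where $\psi=\arg y$.

For a small $I_0>0$, the passage through $U$ defines a map
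$$P^t:\Sigma^{\rm in}\cap\{0<|I|\le I_0\}\longrightarrow\Sigma^{\rm out}.$$
The passage time tends to infinity as $I\to0$. Hence, uniformly in $\psi$ and $t$:

* **(P1)** $P^t$ preserves the sign of $I$, and $I\circ P^t\to0$ as $I\to0$;
* **(P2)** $\varphi\circ P^t=\psi+\Theta^t(\psi,I)$, where $\Theta^t$ is real valued and continuous, and $\Theta^t\to+\infty$ as $I\to0$.

Let $\Gamma$ be a homoclinic orbit for $t=0$. It leaves the local unstable manifold at a point $(\varphi_\Gamma,0)\in\Sigma^{\rm out}$, and it enters the local stable manifold through $\Sigma^{\rm in}$. The flow along $\Gamma$ defines a diffeomorphism $G^t_\Gamma$ from a neighbourhood of $(\varphi_\Gamma,0)$ into $\Sigma^{\rm in}$, depending smoothly on $t$. Set
$$F^t_\Gamma:=I\circ G^t_\Gamma .$$
We omit the superscript when $t=0$.

The zeros of $F_\Gamma(\cdot,0)$ are homoclinic orbits. We call $\Gamma$ *isolated* if $\varphi_\Gamma$ is an isolated zero.

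### 5.2. Crossings

A *crossing* consists of an arc $[\varphi_-,\varphi_+]\times\{0\}\subset\Sigma^{\rm out}$ and a map $G$ from a neighbourhood of this arc to $\Sigma^{\rm in}$, with two properties. First, $G$ is obtained by following the flow for $t=0$ during a continuous positive time. Second, $I\circ G$ has opposite signs at the two ends of the arc.

The next lemma is a topological horseshoe argument, in the spirit of [Dev76] and [KY01].

**Lemma 5.1.** *If there is a crossing, then there are infinitely many homoclinic orbits, and the zero energy level has positive topological entropy.*

*Proof.* Choose a thin rectangle $\mathcal R=[\varphi_-,\varphi_+]\times[-r,r]$ in the domain of $G$. Choose $r$ and $I_0$ so small that $I\circ G>I_0$ on one vertical side of $\mathcal R$ and $I\circ G<-I_0$ on the other. By (P1) we may also assume that $P$ maps $\{0<I\le I_0\}$ into $\{0<I\le r\}$.

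A continuous lift of $\psi\circ G$ is bounded on $\mathcal R$. So by (P2) there are disjoint compact intervals $J_1,J_2\subset(0,I_0)$ with the following property. If a path in $\mathcal R$ has $G$-image running through $\{I\in J_i\}$ from one boundary circle to the other, then $\varphi\circ P\circ G$ varies by more than $4\pi$ along it.

Define the disjoint compact sets
$$\mathcal K_i:=\{z\in\mathcal R:\ I(G(z))\in J_i,\ P(G(z))\in\mathcal R\},\qquad i=1,2 .$$
Every path joining the vertical sides of $\mathcal R$ contains a subpath in $\mathcal K_i$ whose image under $PG$ again joins the vertical sides.

By induction and compactness, every sequence in $\{1,2\}^{\mathbb N}$ is the itinerary of some point. So $PG$ has a compact forward invariant set which factors onto the full shift. The return times are bounded, and therefore the flow has positive entropy.

Now start the induction from the arc $\{I=0\}$, which lies in the unstable manifold. After any number of steps we have a path joining the vertical sides, and this path contains a zero of $I\circ G$. We obtain homoclinic orbits which leave $U$ arbitrarily many times. ∎

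### 5.3. Existence of a crossing

**Proposition 5.2.** *If all homoclinic orbits are isolated, then there is a crossing.*

*Proof.* Suppose that there is none. By the proof of Theorem A, at least one homoclinic orbit exists.

*Step 1: all homoclinic orbits are tangencies from the same side.* Since there is no crossing, $F_\Gamma(\cdot,0)$ has a constant sign $s_\Gamma$ on a punctured neighbourhood of $\varphi_\Gamma$. Thus $\partial_\varphi F_\Gamma$ vanishes at $(\varphi_\Gamma,0)$. As $G_\Gamma$ is a diffeomorphism, $\partial_IF_\Gamma$ does not vanish there. Call its sign $o_\Gamma$.

Let $\Gamma$ and $\Gamma'$ be homoclinic orbits, possibly equal. By (P1) and (P2), the path $\varphi\mapsto PG_\Gamma(\varphi,0)$ spirals onto the circle $\{I=0\}$ as $\varphi\downarrow\varphi_\Gamma$. It does so from the side where $I$ has sign $s_\Gamma$.

Fix a small $e>0$. The spiral contains subpaths, arbitrarily close to $\{I=0\}$, which cross the strip $\varphi_{\Gamma'}\le\varphi\le\varphi_{\Gamma'}+e$. At the two ends of such a subpath, $F_{\Gamma'}$ has the signs $s_\Gamma o_{\Gamma'}$ and $s_{\Gamma'}$. If these signs differed, $G_{\Gamma'}PG_\Gamma$ would give a crossing. Hence
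$$s_\Gamma\, o_{\Gamma'}=s_{\Gamma'}\qquad\text{for all }\Gamma,\Gamma'.$$
Taking $\Gamma=\Gamma'$ gives $o_\Gamma=+1$, and then all the $s_\Gamma$ are equal.

Replacing $I$ by $-I$ if necessary, we may assume that $s_\Gamma=+1$ for all $\Gamma$. Then, near $(\varphi_\Gamma,0)$,
$$\partial_IF_\Gamma>0,\qquad\text{and}\qquad F_\Gamma(\varphi,I)>0\ \text{ if }I\ge0\text{ and }(\varphi,I)\ne(\varphi_\Gamma,0).\tag{5}$$

*Step 2: an iteration.* Let $\gamma_i$ be homoclinic orbits of $(L^{t_i},\sigma)$, with $t_i\to0$ and $\int W(\gamma_i)\le R$. Suppose that $z_i\in\Sigma^{\rm out}$ lies on $\gamma_i$, with $I(z_i)\ge0$ and $I(z_i)\to0$.

A subsequence of $z_i$ converges to a point of the local unstable manifold. The orbit of this point has $\int W\le R$ by Fatou's lemma. By Lemma 2.3(1) it is a homoclinic orbit $\Gamma$, so $z_i\to(\varphi_\Gamma,0)$.

Assume in addition that
$$F^{t_i}_\Gamma(z_i)>0\qquad\text{for large }i.\tag{6}$$
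Then $z_i':=P^{t_i}G^{t_i}_\Gamma(z_i)$ is a later point of $\gamma_i$. By (P1), $I(z_i')>0$ and $I(z_i')\to0$. So the construction can be repeated from $z_i'$.

By Lemma 2.2(2), $\Gamma$ leaves $\{|q|\le2\delta\}$. Speeds are bounded, so the segment of $\gamma_i$ from $z_i$ to $z_i'$ contributes at least a fixed constant $w>0$ to $\int W$. Therefore (6) cannot hold in more than $R/w$ consecutive rounds.

*Step 3: finiteness.* Suppose that for $t=0$ there are infinitely many distinct homoclinic orbits $\gamma_i$ with $\int W\le R$. Start Step 2 with $t_i=0$ and $z_i=(\varphi_{\gamma_i},0)$.

These points are distinct, so (5) gives (6) in the first round. In later rounds $I>0$, and (5) gives (6) again. This is a contradiction. Hence there are only finitely many such orbits, say $\Gamma_1,\dots,\Gamma_N$.

*Step 4: a separating perturbation.* We construct an admissible $K=W+k$ with
$$\partial_tF^t_{\Gamma_j}(\varphi_{\Gamma_j},0)\big|_{t=0}>0,\qquad j=1,\dots,N.\tag{7}$$

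Choose a point of $\Gamma_j$ lying outside the fibres over $\{|q|\le\delta\}$. Around it take a small symplectic flow box, with coordinates $(s,E,u)\in\mathbb R\times\mathbb R\times\mathbb R^2$ in which $H^0=E$. We take the boxes disjoint and so small that the $j$-th box meets $\Gamma_1\cup\dots\cup\Gamma_N$ only in the segment $\{E=0,\ u=0\}$.

Identify $TM$ with $T^*M$ by the Legendre transform of $L_\kappa$. Then $\partial_tH^t|_{t=0}=-K$. In the $j$-th box put
$$k=\chi(s)\,\rho(E,u)\,\langle w_j,u\rangle ,$$
where $w_j\in\mathbb R^2$, $\chi$ is a bump function with integral one, and $\rho$ is a cut-off equal to one near the origin. Outside the boxes put $k=0$.

To first order in $t$, this term displaces $\Gamma_j$ in the $u$-plane by $t$ times the vector $w_j$ rotated through a right angle. The left side of (7) is thus a constant, coming from $W$, plus a linear function of $w_j$. This linear function is non-zero, because the transition map from the $u$-plane to $\Sigma^{\rm in}$ is a diffeomorphism.

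We choose the $w_j$ so that (7) holds. Shrinking the support of $\rho$ does not affect (7), and it achieves $|k|\le W/2$.

By (5) and (7), each point $(\varphi_{\Gamma_j},0)$ has a neighbourhood on which
$$F^t_{\Gamma_j}(\varphi,I)>0\qquad\text{for all }I\ge0\text{ and all small }t>0.\tag{8}$$

*Step 5: conclusion.* Apply Proposition 4.2 to this $K$. It gives $t_i\downarrow0$ and homoclinic orbits $\gamma_i$ of $(L^{t_i},\sigma)$ with $\int W\le R$.

Start Step 2 at the points where the $\gamma_i$ leave the local unstable manifold. In every round the limit orbit is one of the $\Gamma_j$, so (8) gives (6). This is a contradiction. ∎

*Proof of Theorem B.* The function $m$ is differentiable at almost every $\kappa$. For such a $\kappa$ in the saddle-focus range, a non-isolated homoclinic orbit is a limit of infinitely many others. If all homoclinic orbits are isolated, apply Proposition 5.2 and Lemma 5.1. ∎

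## 6. Counterexamples

We now prove Theorem C. Let $S^2\subset\mathbb R^3$ be the unit sphere and $p$ its north pole. Let $r$ be the distance from $p$, let $\phi$ be the longitude, and put $z=\cos r$. Both examples are rotationally symmetric, so every orbit asymptotic to $(p,0)$ has zero energy and zero angular momentum.

**An exact polynomial example.** Take
$$\theta=x\,dy-y\,dx=(1-z^2)\,d\phi,\qquad W=1-z^3,\qquad\kappa=\tfrac12 .$$
In the notation of (1), applied to $\kappa W$, we have $w_1=w_2=\frac32$ and $|\beta|=2$. So $(p,0)$ is a saddle-focus.

The angular momentum is $(1-z^2)(\dot\phi+1)$, so $\dot\phi=-1$ on the unstable manifold. The energy equation becomes
$$\dot r^2=(1-z^3)-(1-z^2)=z^2(1-z).$$
The right side is positive for $0<z<1$ and has a double zero at $z=0$. Every orbit leaving $p$ therefore converges to the equator, and none is homoclinic.

**A Cantor set of exceptional values.** Let $\sigma$ be the area form, with primitive $(1-z)\,d\phi$ away from the south pole. Let $\mathcal C\subset(-1,1)$ be a Cantor set. Choose a smooth function $g$ on $[-1,1]$ with $g(-1)=0$, $g'\ge0$ and $\{g'=0\}=\mathcal C$. Then $g$ is strictly increasing, and
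$$W:=\frac{1-z}{1+z}\,g(z)$$
is smooth and positive away from $p$, with non-degenerate Hessian at $p$. By (1), the equilibrium is a saddle-focus whenever $2\kappa g(1)>1$.

On the unstable manifold $\dot\phi=-1/(1+z)$, and the energy equation becomes
$$\dot r^2=\frac{1-z}{1+z}\,\big(2\kappa g(z)-1\big).$$
Take $z_0\in\mathcal C$ and $\kappa=1/(2g(z_0))$. Then $2\kappa g(1)>1$. The right side is positive for $z_0<z<1$, and it vanishes at least to second order at $z_0$. So every orbit leaving $p$ converges to the parallel $\{z=z_0\}$, and none is homoclinic. These values of $\kappa$ form a Cantor set. ∎
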